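# Non-uniqueness in law for SDEs with critical divergence-free drift, and the exact Lebesgue range of uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge2$. For a Baire-generic divergence-free drift $v$ in the critical space $C_tL^d(\mathbb R^d)$, the equation $dX=v(t,X)\,dt+dW$ has infinitely many strong solutions with different laws, from every initial distribution. Lü and Röckner proved non-uniqueness for drifts in $C_tL^s$, $s<d$, and finitely many initial distributions. We also determine all pairs $(p,r)$ for which every divergence-free drift in $L^r_tL^p$ gives uniqueness in law from almost every point. They are the pairs with $p>d$, $r\ge 2$ and $d/p+1/r\le1$.

## 1. Introduction

Let $d\ge2$ and consider
$$X_t=X_0+\int_0^t v(s,X_s)\,ds+W_t,\qquad t\in[0,1],\tag{1}$$
in $\mathbb R^d$. Other time horizons and the noise $\sqrt2\,W$ reduce to (1) by scaling.

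A *weak solution* is a continuous adapted process, on a filtered space carrying a Brownian motion $W$, such that almost surely $\int_0^1|v(t,X_t)|dt<\infty$ and (1) holds. It is *strong* if it is adapted to the augmented filtration of $(X_0,W)$. We write $L^r_tL^p=L^r(0,1;L^p(\mathbb R^d))$. Our results hold for every Borel representative of $v$.

### Known results

**Uniqueness.** Krylov and Röckner [KR] proved strong well-posedness for $d/p+2/r<1$. For drifts in $C_tL^d$, and for divergence-free drifts in $L^\infty_tL^d$, uniqueness holds among solutions that satisfy a Krylov-type occupation estimate; see [RZ1, RZZ] and also [XXZZ, RZ2, LZ]. For supercritical divergence-free drifts, uniqueness is known in restricted classes, such as limits of approximations [HZ] and energy solutions [GP].

**Non-uniqueness.** Supercritical examples from one starting point are given in [GG, RZZ]. The strongest result we know for general initial laws is due to Lü and Röckner [LR]. Given $s<d$, a pair with $d/p+1/r>1$, and finitely many initial laws, they construct a divergence-free $v\in L^r_tL^p\cap C_tL^s$ with two weak solutions from each of these laws. They deduce non-uniqueness from a set of starting points of positive measure. Lü [L] treats nonlinear equations in the same range of exponents.

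Below $L^2_tL^\infty$, non-uniqueness for the advection–diffusion equation on the torus was proved by Moerschell and Sorella [MS] and by Cheskidov and Liu [CL]. At the critical endpoint, Luo and Zhao [LZ] found a divergence-free drift in $L^\infty_tL^d$ with no strong solution from the origin. In their example uniqueness in law holds.

### New results

Let $\mathcal S$ be the space of smooth, compactly supported, divergence-free fields on $[0,1]\times\mathbb R^d$, and put $\|v\|_*=\sup_t\|v(t)\|_{L^d}$. We use two completions of $\mathcal S$.

- $\mathcal E_0$ is the completion under $\|\cdot\|_*$. It consists of all divergence-free fields in $C_tL^d$.
- $\mathcal E_1$ is the completion under $\|\cdot\|_*$ together with all norms $L^r_tL^p$, where $p,r\in[1,\infty]$ and $d/p+1/r>1$.

By Hölder's inequality countably many of these norms suffice, so $\mathcal E_1$ is a Fréchet space. Its elements lie in $C_tL^s$ for all $1\le s\le d$.

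**Theorem 1.** *Let $\mathcal E$ be $\mathcal E_0$ or $\mathcal E_1$. There is a residual, hence dense, set of $v\in\mathcal E$ with the following property. For every initial law $\mu_0$, every continuous path $\gamma$ with $\gamma_0=0$, and every $\varepsilon>0$, equation (1) has a strong solution with $X_0\sim\mu_0$ and*
$$E\sup_t|X_t-X_0-\gamma_t|\le\varepsilon,\qquad E\int_0^1|v(t,X_t)|\,dt<\infty .$$
*For these $v$ and every $\mu_0$:*

*(a) there are infinitely many strong solutions with pairwise different laws of $X_1$;*

*(b) the laws of weak solutions are weakly dense among all probability measures on $C([0,1];\mathbb R^d)$ with initial marginal $\mu_0$.*

This extends the non-uniqueness theorem of [LR] to the critical exponent $s=d$, with arbitrarily small norm. One drift serves all exponents and all initial laws, including every starting point. It also shows that the restriction on solutions in the critical uniqueness theorems cannot be removed.

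Theorem 1 and [LR] leave open the region $d/p+1/r\le1<d/p+2/r$. The next theorem settles it.

**Theorem 2.** *Let $p,r\in[1,\infty]$, and consider the condition*
$$p>d,\qquad r\ge2,\qquad \frac dp+\frac1r\le1.\tag{U}$$

*(a) If (U) holds and $v\in L^r_tL^p$ is divergence-free, then (1) has a weak solution, unique in law among all weak solutions, from Lebesgue-almost every point and from every absolutely continuous initial law.*

*(b) If (U) fails, there is a divergence-free $v\in L^r_tL^p$ such that, for every initial law, (1) has two strong solutions with different laws.*

Both proofs use the following estimate.

**Theorem 3.** *Let $d<p<\infty$, $q=p/d$ and $1/r=1-d/p$. Let $X_t=X_0+W_t+\int_0^tb_sds$ on $[0,T]$, where $b$ is progressively measurable and $a:=E\int_0^T|b_t|dt<\infty$. Then $\mu_t=\mathrm{Law}(X_t)$ has a density for almost every $t$, and there is a function $h\ge0$ with*
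$$\|\mu_t\|_{p'}\le Ct^{-d/(2p)}+h(t),\qquad \|h\|_{L^q(0,T)}\le Ca^{d/p},\tag{2}$$
*where $C=C(d,p)$. Hence, by Hölder's inequality, for $f\ge0$,*
$$E\int_0^Tf(t,X_t)\,dt\le CT^{1/(2r)}\|f\|_{L^2(0,T;L^p)}+Ca^{d/p}\|f\|_{L^r(0,T;L^p)}.\tag{3}$$

Estimates on the line $d/p+1/r=1$ go back to Krylov [Kr], whose mixed norm takes the time integral first when $p<d+1$. See [BG] for $d/p+1/r<1$. We need the order of integration in (3), and a last term that vanishes with $a$.

The solutions of [LR] have further properties. One is $E\int|v(t,X_t)|^{1+\epsilon}dt<\infty$; Section 6 shows that this cannot be retained in $C_tL^d$. They also have time-continuous densities bounded below by a multiple of the heat flow, which we do not claim.

### Idea of the construction

Suppose a control moves a Brownian particle in direction $e$ at speed $M/\ell$ and keeps it in a ball of radius about $\ell$. The confining force has mean zero and is added to a much larger vector. It therefore raises the mean size of the control by only $O(1/(M\ell))$. A vortex of strength $A/\ell$ travelling with the ball lowers it by an amount of order $A/\ell$, and has $L^d$ norm $O(A)$. For $M\gg1/A$ a fixed fraction of the control is saved, however small $A$ is. Iteration removes the whole control.

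Removing a defect by travelling concentrated fields is an idea from convex integration [MoS, BCD, LR]. For Baire arguments in that setting see [SS]. Here we work with trajectories instead of densities.

We use one standard consequence of Girsanov's theorem and the Cauchy–Schwarz inequality. If $Y=x+W+\int_0^\cdot\beta$ with $\int_0^1|\beta|^2\le K$ almost surely, then for every path functional $F\ge0$,
$$EF(Y)\le e^{K/2}\big(EF(x+W)^2\big)^{1/2}.\tag{4}$$

## 2. Proof of Theorem 3

Let $g_s$ be the density of $W_s$, and let $P_s$ be convolution with $g_s$.

**Lemma 4.** *Let $0<\theta\le1$ and $\alpha=(1+d\theta)/2$. For every probability measure $\mu$ and every $x$,*
$$\int_0^\infty s^{\alpha-1}\big|\nabla P_s\big((P_s\mu)^\theta\big)(x)\big|\,ds\le C(d,\theta).$$

*Proof.* We may take $x=0$. Put $\phi(z)=e^{-|z|^2/2}$ and $M_\lambda(z)=\int\phi(z-y/\lambda)\mu(dy)$. With $s=\lambda^2$, the integral is a constant multiple of $\int_0^\infty J(\lambda)\,d\lambda/\lambda$, where
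$$J(\lambda)=\Big|\int z\,\phi(z)M_\lambda(z)^\theta dz\Big|.$$
Let $m(\lambda)=\int\frac{\lambda}{\lambda+|y|}\mu(dy)\in(0,1]$. Since $\phi$ is even, we may subtract $(m\phi)^\theta$ from $M_\lambda^\theta$ in $J$. The inequality $|t^\theta-1|\le|t-1|$ for $t\ge0$ then gives
$$J(\lambda)\le m^{\theta-1}\int|z|\,\phi^\theta\,|M_\lambda-m\phi|\,dz .$$
For $u\in\mathbb R^d$ we have
$$\int|z|\,\phi(z)^\theta\Big|\phi(z-u)-\frac{\phi(z)}{1+|u|}\Big|dz\le\frac{C|u|}{(1+|u|)^2},$$
by Lipschitz continuity for $|u|\le1$ and by Gaussian decay for $|u|\ge1$. Take $u=y/\lambda$ and integrate against $\mu$. This gives $J(\lambda)\le Cm^{\theta-1}\lambda m'(\lambda)$, so $\int_0^\infty J\,d\lambda/\lambda\le C/\theta$. ∎

*Proof of Theorem 3.* The case $a=0$ is trivial. For $p>d+1$ we have $\|\mu_t\|_{p'}\le\|\mu_t\|_{(d+1)'}^{(d+1)/p}$, so it suffices to treat $d<p\le d+1$. Then $p'\ge q$.

Claim (2) says that $\int_0^T(\|\mu_t\|_{p'}-Ct^{-d/(2p)})_+^q\,dt\le Ca$. We may add an independent Gaussian to $X_0$ and let its variance tend to zero at the end, by monotone convergence. So we may assume $\|\mu_t\|_{p'}<\infty$. Put
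$$\theta=q-1,\qquad\alpha=\frac{1+d\theta}2,\qquad\rho=\rho_{t,s}=P_s\mu_t,\qquad I(t,s)=\int\rho^{q-2}|\nabla\rho|^2 .$$

*Step 1.* Fix $s>0$. By Itô's formula, $t\mapsto\rho_{t,s}$ is absolutely continuous in $L^q$, and $\partial_t\rho=\frac12\Delta\rho-E[b_t\cdot\nabla g_s(\cdot-X_t)]$. Hence
$$\frac d{dt}\int\rho^q=-\frac{q\theta}2I(t,s)+qE\big[b_t\cdot\nabla P_s(\rho^\theta)(X_t)\big].$$
Integrate in $t$ and use $\int\rho_{0,s}^q\le Cs^{-d\theta/2}$. Then integrate against $s^{\alpha-1}ds$ over $(0,a^2)$ and apply Lemma 4. With $e(t)=\int_0^{a^2}s^{\alpha-1}I(t,s)ds$ we obtain
$$\int_0^Te(t)\,dt\le C\int_0^{a^2}s^{-1/2}ds+Ca\le Ca.\tag{5}$$

*Step 2.* Fix $t$ and let $N(s)=\|\rho_{t,s}\|_{p'}$, a nonincreasing function. We have $\|\rho_{t,s}\|_\infty\le Cs^{-d/(2p')}N(0)$ and $d(p'-q)/(2p')=1-\alpha$. Therefore
$$-\frac d{ds}N^{p'}=C\int\rho^{p'-2}|\nabla\rho|^2\le CN(0)^{p'-q}s^{\alpha-1}I(t,s).$$
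Integrating and dividing by $N(0)^{p'-q}$ gives $N(0)^q\le N(a^2)^q+Ce(t)$. Thus
$$\|\mu_t\|_{p'}\le\|P_{a^2}\mu_t\|_{p'}+Ce(t)^{1/q}.\tag{6}$$

*Step 3.* Duhamel's formula and $\|\nabla g_s\|_{p'}=Cs^{-(q+1)/(2q)}$ give
$$\|P_{a^2}\mu_t\|_{p'}\le Ct^{-d/(2p)}+C\int_0^t(t-u+a^2)^{-\frac{q+1}{2q}}E|b_u|\,du.$$
By Young's convolution inequality, the last term has $L^q(0,T)$ norm at most $Ca^{1/q-1}\cdot a$. Together with (5) and (6), this proves (2). ∎

## 3. Proof of Theorem 1

Fix $R\ge1$ and work on Wiener space. A *controlled family* is a collection
$$X^x_t=x+W_t+\int_0^tb^x_s\,ds,\qquad|x|\le R,$$
where $b$ is bounded, progressively measurable, and jointly Borel in $(x,t,\omega)$. We omit $x$ and write $\bar E[\,\cdot\,]=\sup_{|x|\le R}E[\,\cdot\,]$. Define
$$\operatorname{dist}(X,X')=\bar E\sup_t|X_t-X'_t|,$$
$$\mathcal D(X,v)=\bar E\int_0^1|b_t-v(t,X_t)|dt,\qquad\mathcal I(X,w)=\bar E\int_0^1|w(t,X_t)|dt.$$
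If $|b|\le K$, then (4) and $d\ge2$ give $E|w(t,X_t)|\le e^{K^2/2}t^{-1/2}\|w(t)\|_d$. Hence
$$\mathcal I(X,w)\le2e^{K^2/2}\|w\|_*.\tag{7}$$

### 3.1. The vortex

Fix $\varphi\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the unit ball. For a unit vector $e$, let
$$(U_e)_i(x)=\frac1{d-1}\sum_j\partial_j\big[\varphi(x/R_0)(e_ix_j-e_jx_i)\big].$$
This field is divergence-free, equals $e$ on $B_{R_0}$, and is bounded uniformly in $e$ and $R_0$. Fix $R_0$ so large that
$$E[e\cdot U_e(G)]\ge\tfrac12\quad\text{whenever }G\sim N(0,cI),\ 0\le c\le1.\tag{8}$$
Let $C_U\ge1$ bound $\|U_e\|_\infty$ and $\|U_e\|_d$ for all $e$. Fix $\eta\in C_c^\infty(0,1)$ with $0\le\eta\le1$ and $\int\eta=\frac12$.

### 3.2. Saving a fraction of the control

**Lemma 5.** *Let $0<A\le1$, $M=8(d+C_U^2)/A$ and $\kappa=A/(8M)$. Let $\|\cdot\|_\sharp$ be a finite sum of norms $L^r_tL^p$ with $d/p+1/r>1$. Let $X$ be a controlled family, let $\bar v,w\in\mathcal S$ with $\|w\|_*\le C_UA$, and let $\varepsilon>0$. Then there are a controlled family $X'$ and $w'\in\mathcal S$ such that*
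$$\|w'\|_*\le C_UA,\qquad\|w'\|_\sharp\le\|w\|_\sharp+\varepsilon,\qquad\operatorname{dist}(X,X')\le\varepsilon,$$
$$\mathcal D(X',\bar v+w')\le(1-\kappa)\,\mathcal D(X,\bar v+w)+\varepsilon,$$
$$\mathcal I(X',w')\le\mathcal I(X,w)+8C_U\kappa\,\mathcal D(X,\bar v+w)+\varepsilon .$$

*Proof.* Put $v=\bar v+w$ and $u_t=b_t-v(t,X_t)$. The process $u$ is bounded. We shall choose first an integer $n$ large and then $\ell>0$ small. Constants $C$ may depend on the data, but not on $n$, $\ell$ or $x$.

*Step 1: the new field.* Let $t_k=k/n$ and $\sigma=n^{-4}$. The *windows* are the intervals $[t_k,t_k+\sigma]$, $1\le k<n$. Their union is $\mathcal W$.

A *route* is a pair $(z,D)$ of points of $n^{-2}\mathbb Z^d$ with $|z|\le n$ and $0<|D|\le1$. List the routes as $(z_j,D_j)$, $1\le j\le J$, and put
$$e_j=\frac{D_j}{|D_j|},\qquad\delta=\frac{\sigma}{3J+3},\qquad s_{kj}=t_k+3j\delta,\qquad\tau_j=\frac{\ell|D_j|}M .$$
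Take $\ell$ so small that all $\tau_j\le\delta$. The intervals $[s_{kj}-\delta,s_{kj}+\delta]$ are disjoint and lie in the interior of $\mathcal W$. Choose a smooth $\chi(t)\in[0,1]$, supported in $\mathcal W$ and equal to $1$ on these intervals.

With $y_{kj}(t)=z_j+M\ell^{-1}(t-s_{kj})e_j$, define
$$\tilde w(t,y)=\sum_{k,j}\frac A\ell\,\eta\Big(\frac{t-s_{kj}}{\tau_j}\Big)U_{e_j}\Big(\frac{y-y_{kj}(t)}\ell\Big),\qquad w'=(1-\chi)w+\tilde w\in\mathcal S.$$
At each time, $w'$ is either $(1-\chi)w$ or a single term of the sum. Hence $\|w'\|_*\le C_UA$. For fixed $n$,
$$\|\tilde w\|_{L^r_tL^p}=O(\ell^{-1+d/p+1/r}).\tag{9}$$
So $\|w'\|_\sharp\le\|w\|_\sharp+\varepsilon$ for small $\ell$.

*Step 2: the new process.* We define $X'=x+W+\int_0^\cdot b'$ forward in time. Outside $\mathcal W$, let $b'_t=v(t,X_t)$, with the old process $X$ as argument.

Put $\Delta_k=\int_{t_{k-1}}^{t_k}u_tdt$, so that $|\Delta_k|\le C/n$. At time $t_k$, round $X'_{t_k}$ and $\Delta_k$ down coordinatewise to $n^{-2}\mathbb Z^d$. If the resulting pair is not a route, let $b'=0$ on the $k$-th window and set $\hat\Delta_k=0$.

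If the pair is route $j$, call that route *selected* and set $\hat\Delta_k=D_j$. Write $s=s_{kj}$. Let $b'=0$ on the window, except on the following two intervals.

- On $[s-\delta,s)$, use the Brownian bridge drift
$$b'_t=\frac{z_j-X'_t}{s-t}=\frac{z_j-X'_{s-\delta}}\delta-\int_{s-\delta}^t\frac{dW_{t'}}{s-t'}.$$
Then $X'_s=z_j$. Given $\mathcal F_{t_k}$, the mean of $\int_{s-\delta}^s|b'|$ is at most $C(n^{-2}+\sqrt\sigma)\le Cn^{-2}$.

- On the *ride* $[s,s+\tau_j]$, let
$$b'_t=\frac{Me_j-G_t}\ell,\qquad G_t=\frac1\ell\int_s^te^{-(t-t')/\ell^2}dW_{t'} .$$
Since $d(\ell G)=-\ell^{-1}G\,dt+dW$, we have $X'_t=y_{kj}(t)+\ell G_t$. The variable $G_t$ is independent of $\mathcal F_{t_k}$ and has law $N(0,cI)$ with $c\le\frac12$.

*Step 3: the gain on a ride.* On the selected ride, with $e=e_j$ and $\eta=\eta((t-s)/\tau_j)$,
$$b'_t-\tilde w(t,X'_t)=\ell^{-1}(Me-Y),\qquad Y=G_t+A\eta\,U_e(G_t).$$
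The inequality $|\xi|\le(|\xi|^2+M^2)/(2M)$ gives
$$|Me-Y|\le M-e\cdot Y+\frac{|Y|^2}{2M}.$$
We have $E[e\cdot Y]\ge A\eta/2$ by (8), and $E|Y|^2\le2(d+C_U^2)$. Hence $E|Me-Y|\le M-A\eta/2+A/8$. Integrating over the ride gives
$$E\Big[\int_s^{s+\tau_j}|b'_t-\tilde w(t,X'_t)|dt\,\Big|\,\mathcal F_{t_k}\Big]\le\frac{|D_j|}M\Big(M-\frac A8\Big)=(1-\kappa)|\hat\Delta_k|.\tag{10}$$
Also
$$\int_s^{s+\tau_j}|\tilde w(t,X'_t)|dt\le \frac{C_UA|D_j|}M=8C_U\kappa|\hat\Delta_k|.\tag{11}$$

If route $j$ is not selected in window $k$, an event in $\mathcal F_{t_k}$, then $b'=0$ on $[s_{kj}-\delta,s_{kj}+\delta]$. On this event $X'_t$ has conditional density at most $\delta^{-d/2}$ for $t\in[s_{kj},s_{kj}+\tau_j]$. So all unselected vortices together contribute at most
$$\omega_\ell:=\delta^{-d/2}\|\tilde w\|_{L^1_tL^1}$$
to $\mathcal I(X',\tilde w)$. By (9), $\omega_\ell\to0$ as $\ell\to0$ with $n$ fixed.

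*Step 4: $X'$ is close to $X$.* On a ride, integration by parts gives
$$\int_s^t\ell^{-1}G_{t'}\,dt'=\int_s^t\ell^{-2}e^{-(t-t')/\ell^2}(W_{t'}-W_s)\,dt'.$$
This is bounded by the oscillation of $W$ on the window. Thus, in the $k$-th window, $\int_{t_k}^tb'=\vartheta(t)\hat\Delta_k+r_k(t)$, where $\vartheta$ increases from $0$ to $1$ and $\bar E\sup|r_k|\le Cn^{-2}$. Comparing with $X_t=x+W_t+\int_0^t(v(s,X_s)+u_s)ds$, we get
$$\sup_t|X'_t-X_t|\le \frac Cn+\sum_k\big(\sup|r_k|+|\hat\Delta_k-\Delta_k|\big).\tag{12}$$

We always have $|\hat\Delta_k-\Delta_k|\le C/n$. So (12) gives $\bar E\sup|X'|\le C$. Therefore the rounded value of $X'_{t_k}$ has modulus greater than $n$ with probability at most $C/n$. Outside this event, and for large $n$, $\hat\Delta_k$ is the rounded value of $\Delta_k$, so $|\hat\Delta_k-\Delta_k|\le Cn^{-2}$. Hence $\bar E\sum_k|\hat\Delta_k-\Delta_k|\le C/n$, and
$$\operatorname{dist}(X,X')\le \frac Cn,\qquad\bar E\sum_k|\hat\Delta_k|\le\mathcal D(X,v)+\frac Cn.\tag{13}$$

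*Step 5: conclusion.* Outside $\mathcal W$, the integrand of $\mathcal D(X',\bar v+w')$ is $|v(t,X_t)-v(t,X'_t)|\le C|X_t-X'_t|$. Inside $\mathcal W$, which has measure at most $n^{-3}$, it is at most $|b'_t-\tilde w(t,X'_t)|+C$. The bridges cost at most $C/n$ in total. By (10), (11), (13) and the Lipschitz continuity of $w$,
$$\mathcal D(X',\bar v+w')\le(1-\kappa)\mathcal D(X,v)+C/n+\omega_\ell,$$
$$\mathcal I(X',w')\le\mathcal I(X,w)+8C_U\kappa\,\mathcal D(X,v)+C/n+\omega_\ell .$$
Choose $n$ large and then $\ell$ small.

Finally, $b'$ is unbounded, but the formulas of Step 2 show that $\bar E\int|b'|^{3/2}<\infty$. So $b'1_{\{|b'|\le\Lambda\}}\to b'$ in $L^1(dt\otimes P)$ as $\Lambda\to\infty$, uniformly in $x$. All the fields are Lipschitz. For large $\Lambda$, this truncation therefore changes $\operatorname{dist}$, $\mathcal D$ and $\mathcal I$ arbitrarily little, and it yields a controlled family. ∎

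**Proposition 6.** *Let $X$ be a controlled family, $\bar v\in\mathcal S$, $\varepsilon>0$, and let $O$ be a neighbourhood of $0$ in $\mathcal E$. There are a controlled family $X'$ and $w\in\mathcal S\cap O$ with*
$$\operatorname{dist}(X,X')\le\varepsilon,\qquad\mathcal D(X',\bar v+w)\le\varepsilon,\qquad\mathcal I(X',w)\le8C_U\mathcal D(X,\bar v)+\varepsilon .$$

*Proof.* Choose $A$ and $\|\cdot\|_\sharp$ so that $O$ contains every $w\in\mathcal S$ with $\|w\|_*\le C_UA$ and $\|w\|_\sharp\le A$. Choose $N$ with $(1-\kappa)^N\mathcal D(X,\bar v)\le\varepsilon/2$. Apply Lemma 5 $N$ times, starting from $w=0$, with tolerance $\varepsilon'$.

The bound $\|w\|_*\le C_UA$ persists. At each step the quantity $\mathcal I(X,w)+8C_U\mathcal D(X,\bar v+w)$ increases by at most $(1+8C_U)\varepsilon'$. All claims follow for small $\varepsilon'$. ∎

### 3.3. Passing to the limit

**Proposition 7.** *Let $X^0$ be a controlled family with drift bounded by $K_0$, and let $0<\varepsilon\le1$. For a residual set of $v\in\mathcal E$ there is a jointly measurable family $(X^x)_{|x|\le R}$ of strong solutions of (1), with $X_0^x=x$, such that*
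$$\operatorname{dist}(X,X^0)\le\varepsilon,\qquad\mathcal I(X,v)\le C(d,K_0)(1+\|v\|_*).$$

*Proof.* In the Banach–Mazur game, two players alternately choose nonempty open sets $O_1\supset O_1'\supset O_2\supset\cdots$. A set is residual if the second player can force $\bigcap_n O_n'$ to lie in it [Ke, Theorem 8.33]. We describe such a strategy.

Let $v_0=0$. Given $O_n$, pick $\bar v_n\in\mathcal S\cap O_n$ and put
$$u_n=\bar v_n-v_{n-1},\qquad L_n=1+\sum_{k\le n}\operatorname{Lip}u_k+\sum_{k<n}\operatorname{Lip}w_k,\qquad\varepsilon_n=\frac{\varepsilon2^{-n}}{L_n}.$$
Apply Proposition 6 to $X^{n-1}$, $\bar v_n$ and $\varepsilon_n$. We obtain $X^n$ and $w_n$ with $\|w_n\|_*\le1$ and $v_n:=\bar v_n+w_n\in O_n$. By (7) there is an open neighbourhood $O'_n\subset O_n$ of $v_n$ such that
$$\|v-v_n\|_*\le2^{-n}\quad\text{and}\quad\mathcal I(X^n,v-v_n)\le2^{-n}\qquad\text{for all }v\in O_n'.\tag{14}$$
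The second player answers with $O_n'$.

Let $v\in\bigcap_n O_n'$. By (14), $v_n\to v$ Lebesgue-almost everywhere. For each $x$, the processes $X^n$ converge uniformly, almost surely, to an adapted process $X$. Moreover
$$L_{n+1}\operatorname{dist}(X,X^n)\le\varepsilon2^{-n},\qquad n\ge0.\tag{15}$$

Let $n\ge2$. Since $\bar v_n\in O'_{n-1}$, we have $\mathcal I(X^{n-1},u_n)\le2^{1-n}$. Hence $\mathcal D(X^{n-1},\bar v_n)\le2^{2-n}$, and so $\mathcal I(X^n,w_n)\le C2^{-n}$. By (15) these bounds pass to $X$:
$$\mathcal I(X,u_n)+\mathcal I(X,w_n)\le C(d)2^{-n}.$$
For $n=1$, the same argument with (7) and $\|u_1\|_*\le\|v\|_*+2$ bounds this sum by $C(d,K_0)(1+\|v\|_*)$.

Since $v_n=\sum_{k\le n}(u_k+w_k)$, the processes $v_n(t,X_t)$ converge almost everywhere and in $L^1(dt\otimes P)$ to some $b_t$. The limit satisfies $\bar E\int|b|\le C(d,K_0)(1+\|v\|_*)$. Also
$$\bar E\sup_t\Big|X_t-x-W_t-\int_0^tv_n(s,X_s)ds\Big|\le L_{n+1}\operatorname{dist}(X,X^n)+\mathcal D(X^n,v_n)\to0.$$
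Thus $X=x+W+\int_0^\cdot b$. By Theorem 3, $X_t$ has a density for almost every $t$. As $v_n\to v$ almost everywhere, $b_t=v(t,X_t)$ for $dt\otimes P$-almost every $(t,\omega)$. ∎

*Proof of Theorem 1.* Let $\gamma$ be a polynomial path with rational coefficients and $\gamma_0=0$. Let $\varepsilon\in(0,1]$ be rational, and put $W_t=0$ for $t<0$. The drift $\dot\gamma_t-(W_t-W_{t-\tau})/\tau$ produces the process
$$x+\gamma_t+W_t-\frac1\tau\int_{t-\tau}^tW_sds.$$
Take $\tau$ small and truncate this drift. We get a controlled family $X^0$ with $E\sup_t|X^0_t-x-\gamma_t|\le\varepsilon$, whose drift does not depend on $x$ or $R$.

Intersect the residual sets of Proposition 7 over all such $\gamma$, $\varepsilon$ and all $R\in\mathbb N$. For $v$ in the intersection and $x\in\mathbb R^d$, use the solution given by $R=\lfloor|x|\rfloor+1$. This is a measurable family $X^{x,\gamma}$ with
$$\sup_xE\sup_t|X^{x,\gamma}_t-x-\gamma_t|\le2\varepsilon,\qquad \sup_xE\int_0^1|v(t,X_t^{x,\gamma})|dt<\infty.$$
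Substitute for $x$ a variable of law $\mu_0$ independent of $W$. Since the paths $\gamma$ are dense, the main assertion follows.

For (a), the laws of $X_1$ approximate every translate of $\mu_0$. These translates are distinct, so there are infinitely many such laws.

For (b), let $Y$ be any continuous process with $Y_0\sim\mu_0$, independent of $W$, and include $Y$ in $\mathcal F_0$. Let $\gamma(Y)$ be the first of our countably many paths within distance $\varepsilon$ of $Y-Y_0$. Then $X=X^{Y_0,\gamma(Y)}$ is a weak solution and $E\sup_t|X_t-Y_t|\le3\varepsilon$. ∎

## 4. Proof of Theorem 2(a)

Girsanov's theorem identifies a solution as long as its energy $\int_0^t|v(s,X_s)|^2ds$ is finite. The difficulty is that the energy could jump from a finite value to $+\infty$. We first exclude this.

**Proposition 8.** *Let $d<p\le2d$, $1/r=1-d/p$, and let $f\ge0$ be a Borel function in $L^r_tL^p$. For almost every $x$ the following holds. Suppose $X=x+W+\int_0^\cdot b$, where $b$ is progressively measurable, $\int_0^1|b|<\infty$ almost surely, and $|b_t|\le f(t,X_t)$. Then $H_t=\int_0^t|b|^2$ is almost surely continuous as a map $[0,1]\to[0,\infty]$.*

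*Proof.* Note that $2\le r<\infty$. Let $\lambda,n\in\mathbb N$, and put $f_\lambda=f1_{\{f>\lambda\}}$, $\delta=1/n$, $t_k=k\delta$ and $I_k=[t_k,t_{k+1}]$. For $j\ge1$, let $B_j(y)$ be the closed ball of radius $(j+2)\sqrt\delta$ about $y$. Define
$$F_{kj}(y)=\|f_\lambda\|_{L^2(I_k;L^p(B_j(y)))},\qquad N_{kj}(y)=\|f_\lambda\|_{L^r(I_k;L^p(B_j(y)))},$$
$$G_k(y)=C\sum_{j\ge1}e^{-j}\Big(\delta\lambda^{-2}+\delta^{1/r-1}F_{kj}(y)^2+C_\lambda\delta^{-1/2}N_{kj}(y)^r\Big).$$
The constants $C=C(d,p)$ and $C_\lambda=C(d,p,\lambda)$ are fixed in Step 2, with $C_\lambda=0$ when $r=2$.

*Step 1: the choice of $x$.* If a random point $Z$ has density at most $1$, then $E\|\psi\|^p_{L^p(B_j(Z))}\le|B_j|\,\|\psi\|_p^p$ for $\psi\in L^p$. Hence, for $s\ge1$,
$$E\|\psi\|^s_{L^p(B_j(Z))}\le|B_j|^{\min(1,s/p)}\|\psi\|_p^s .$$
Put $\Psi_{\lambda,n}(x)=E\sum_{k<n}G_k(x+W_{t_k})$, and let $\xi$ be a standard Gaussian vector. Apply the last inequality with $s=2$ and $s=r$, using $1/r+d/p=1$ and $dr/p=r-1$. This gives
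$$E\Psi_{\lambda,n}(\xi)\le C\lambda^{-2}+C\|f_\lambda\|^2_{L^2_tL^p}+CC_\lambda\,\delta^{(\min(d,r-1)-1)/2}\|f\|^r_{L^r_tL^p}.$$
The last term is zero if $r=2$, and tends to zero as $n\to\infty$ if $r>2$. By Fatou's lemma, for almost every $x$,
$$\liminf_{\lambda\to\infty}\liminf_{n\to\infty}\Psi_{\lambda,n}(x)=0.\tag{16}$$
Fix such an $x$ and any process $X$ as in the statement.

*Step 2: one time step.* Let $\sigma_k=\inf\{t\ge t_k:\int_{t_k}^t|b|\ge\sqrt\delta\}\wedge t_{k+1}$, and put
$$a_k=\int_{t_k}^{\sigma_k}|b|,\qquad a_k^\lambda=\int_{t_k}^{\sigma_k}|b|1_{\{|b|>\lambda\}}.$$
We claim that, for every $\mathcal F_{t_k}$-measurable $y$ with $|y-X_{t_k}|\le\sqrt\delta$,
$$E\big[(a_k^\lambda)^2/\delta\,\big|\,\mathcal F_{t_k}\big]\le G_k(y).\tag{17}$$

Let $\tau_j=\sigma_k\wedge\inf\{t\ge t_k:|W_t-W_{t_k}|\ge j\sqrt\delta\}$. On $[t_k,\tau_j]$ the process stays in $B_j(y)$. For $s\in I_k$ put
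$$\Xi_s=\int_{s\wedge\tau_j}^{\tau_j}|b|1_{\{|b|>\lambda\}},\qquad m_s=E[\Xi_s|\mathcal F_s]\le\sqrt\delta.$$
Apply (3), conditionally on $\mathcal F_s$, to the function $f_\lambda1_{B_j(y)}$ and the process on $[s,t_{k+1}]$ that starts at $X_s$ and has drift $b_t1_{\{t<\tau_j\}}$. We get
$$m_s\le C\delta^{1/(2r)}F_{kj}(y)+C\min(\sqrt\delta,\,m_s+\lambda\delta)^{d/p}N_{kj}(y).$$
If $r=2$, the second term is at most a constant times the first. If $r>2$, Young's inequality bounds it by $(m_s+\lambda\delta)/(2\lambda^2)+C_\lambda N_{kj}^r$. In both cases, after enlarging the constants,
$$m_s\le\Lambda_j:=\min\big(\sqrt\delta,\ \delta/\lambda+C\delta^{1/(2r)}F_{kj}(y)+C_\lambda N_{kj}(y)^r\big)\quad\text{for all }s\in I_k.$$

Write $\Xi_{t_k}^4$ as an iterated integral and condition successively, as in Khasminskii's lemma. This yields $E[\Xi_{t_k}^4|\mathcal F_{t_k}]\le24\Lambda_j^4$.

The event $\{j-1\le\delta^{-1/2}\sup_{I_k}|W-W_{t_k}|<j\}$ has conditional probability at most $Ce^{-2j}$, and on it $a_k^\lambda=\Xi_{t_k}$. By the Cauchy–Schwarz inequality, $E[(a^\lambda_k)^2|\mathcal F_{t_k}]\le C\sum_je^{-j}\Lambda_j^2$. Since $\min(\sqrt\delta,z)^2\le\sqrt\delta\,z$ for $z\ge0$, this proves (17).

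*Step 3: comparison with Brownian motion.* Fix $K\ge1$ and let $S_m=\sum_{k<m}a_k^2/\delta$. Let $\nu$ be the least $m\ge1$ such that
$$m=n,\quad\text{or}\quad S_m\ge K,\quad\text{or}\quad a_{m-1}=\sqrt\delta.$$
Then $\{k<\nu\}\in\mathcal F_{t_k}$ and $S_\nu\le K+1$.

Let $\beta=\delta^{-1}\int_{I_{k-1}}b$ on $I_k$ for $1\le k<\nu$, and $\beta=0$ otherwise. Put $Y=x+W+\int_0^\cdot\beta$. The drift $\beta$ is adapted, and $\int|\beta|^2\le S_{\nu-1}<K$. Also $|Y_{t_k}-X_{t_k}|\le\sqrt\delta$ for $k<\nu$.

Let $\eta>0$ and $\Omega_n=\{\sum_{k<\nu}(a_k^\lambda)^2/\delta\le\frac14\}$. By (17), the sum of $(a_k^\lambda)^2/\delta$ over those $k<\nu$ with $\sum_{i\le k}G_i(Y_{t_i})\le\eta$ has mean at most $\eta$. Markov's inequality and (4) give
$$P(\Omega_n^c)\le4\eta+P\Big(\sum_{k<n}G_k(Y_{t_k})>\eta\Big)\le4\eta+e^{K/2}\big(\Psi_{\lambda,n}(x)/\eta\big)^{1/2}.$$
By (16) we can fix $\lambda$ so that this is at most $5\eta$ for infinitely many $n$. Hence $P(\limsup_n\Omega_n)\ge1-5\eta$.

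*Step 4: no jump.* The function $H$ can be discontinuous only if there is $\zeta<1$ with $H_\zeta<\infty$ and $H_t=\infty$ for all $t>\zeta$. Let $\mathcal J_K$ be the event that this happens with $\sqrt{H_\zeta+1}+\frac12<\sqrt K$.

Suppose $\omega\in\mathcal J_K\cap\limsup_n\Omega_n$, and take $n$ large with $\omega\in\Omega_n$. For all $k<\nu$ we have $a_k\le\lambda\delta+\sqrt\delta/2<\sqrt\delta$, and so $a_k=\int_{I_k}|b|$. By the Minkowski and Cauchy–Schwarz inequalities,
$$\sqrt{S_\nu}\le\Big(\int_0^{t_\nu}|b|^21_{\{|b|\le\lambda\}}\Big)^{1/2}+\frac12 .$$
Put $\zeta'=\min(1,\zeta+\lambda^{-2})$. If $t_\nu<\zeta'$, the integral is at most $H_\zeta+1$, so $S_\nu<K$. Then none of the three conditions defining $\nu$ holds, which is impossible. Therefore $t_\nu\ge\zeta'$.

Consider the step function equal on each $I_k$ to the average of $|b|$ over $I_k$. Its squared $L^2(0,\zeta')$ norm is at most $S_\nu\le K+1$, for infinitely many $n$. These step functions converge to $|b|$ in $L^1$. Fatou's lemma gives $H_{\zeta'}\le K+1$, a contradiction.

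So $P(\mathcal J_K)\le5\eta$. Since $\eta$ and $K$ are arbitrary, the proposition follows. ∎

*Proof of Theorem 2(a).* Let $\mathbb W_x$ be Wiener measure started at $x$. Let $\mathbb W$ be the mixture of these measures with $x$ standard Gaussian. On path space put
$$\mathsf H(\omega)=\int_0^1|v(t,\omega_t)|^2dt,\qquad Z=\exp\Big(\int_0^1v(t,\omega_t)\cdot d\omega_t-\tfrac12\mathsf H\Big).$$
Since $v\in L^2_tL^p\subset L^2_{\rm loc}$, we have $\mathsf H<\infty$ $\mathbb W$-almost surely.

*Existence.* Let $v_m$ be space-time mollifications of $v$, and let $Z_m$ be the corresponding exponentials. Since $v_m\to v$ in $L^2_{\rm loc}$, we have $Z_m\to Z$ in $\mathbb W$-probability.

The measure $Z_m\mathbb W$ is the law of the solution with the smooth, bounded, divergence-free drift $v_m$. Its flow preserves volume, so its marginal densities $\rho_m$ are at most $1$. As $p\ge2$,
$$\int Z_m\log Z_m\,d\mathbb W=\frac12\iint|v_m|^2\rho_m\,dx\,dt\le\frac12\|v\|^2_{L^2_tL^p}.$$
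So $(Z_m)$ is uniformly integrable and $\int Z\,d\mathbb W=1$. Since $\int Z\,d\mathbb W_x\le1$, the measure $Q_x=Z\mathbb W_x$ is a probability measure for almost every $x$. By Girsanov's theorem it is the law of a weak solution.

*Uniqueness.* Put $p_0=\min(p,2d)$ and $1/r_0=1-d/p_0$. Condition (U) gives $r_0\le r$. Hence $f=|v|1_{\{|y|\le R\}}$ lies in $L^{r_0}_tL^{p_0}$ for every $R\in\mathbb N$. Take $x$ outside the null sets of Proposition 8 for these functions, and such that $Q_x$ is a probability measure.

Let $X$ be any weak solution from $x$, with $b_t=v(t,X_t)$ and $H_t=\int_0^t|b|^2$. Apply Proposition 8 with the drift switched off when $|X|$ first reaches $R$, and let $R\to\infty$. This shows that $H$ is continuous.

Let $\tau=\inf\{t:H_t\ge K\}\wedge1$ and $Y=x+W+\int_0^{\cdot\wedge\tau}b$. By continuity, $H_\tau=K$ on $\{H_1\ge K\}$. Therefore $\{\mathsf H(Y)<K\}=\{H_1<K\}$, and $Y=X$ on this event.

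Under $\tilde P=\exp(-\int_0^\tau b\cdot dW-\frac12H_\tau)P$, the process $Y$ has law $\mathbb W_x$. On $\{H_1<K\}$ we have $dP/d\tilde P=Z(Y)$. Thus, for every Borel set $\Gamma$ of paths,
$$P(X\in\Gamma,\ H_1<K)=Q_x(\Gamma\cap\{\mathsf H<K\}).$$
Letting $K\to\infty$ gives $\mathrm{Law}(X)\ge Q_x$. Both are probability measures, so they are equal.

For an absolutely continuous initial law $\mu_0$, the measure $\int Q_x\,\mu_0(dx)$ is the law of a solution. Conditioning on $X_0$ gives uniqueness. ∎

## 5. Proof of Theorem 2(b)

If (U) fails, then $d/p+1/r>1$, or $(p,r)=(d,\infty)$, or $r<2$. Theorem 1 with $\mathcal E=\mathcal E_1$ covers the first two cases.

For the third we construct a compactly supported drift that lies in $L^r_tL^\infty$ for all $r<2$. As in [MS], it acts faster than diffusion at each scale. Alternating shears are used for a related purpose in [HR].

**The drift.** For $n\ge1$ let $h_n=2^{-n^2}$, $t_n=\frac12+h_{n+2}^2$ and $I_n=(t_{n+1},t_n)$. Let $e_n$ be the first coordinate vector for odd $n$ and the second for even $n$. Choose:

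- $\vartheta_n\in C_c^\infty(I_n)$ with $\int\vartheta_n=1$ and $0\le\vartheta_n\le Ch_{n+2}^{-2}$;
- smooth $\chi_n:\mathbb R^d\to[0,1]$, supported in $\{|y|<1\}$, with $\chi_n=1$ on $\{|y|<1-1/n\}$ and $|\nabla\chi_n|\le Cn$;
- a smooth odd $\varsigma:\mathbb R\to[-1,1]$ with $\varsigma=1$ on $[1,\infty)$.

Define
$$\psi_n(y)=\chi_n(y)\int_0^{y\cdot e_{n+1}}\varsigma\Big(n^2\sin\frac{\pi z}{h_{n+1}}\Big)dz,\qquad v=\sum_n\frac{h_n}2\vartheta_n(t)\big(e_n\partial_{e_{n+1}}\psi_n-e_{n+1}\partial_{e_n}\psi_n\big).$$
The field $v$ is divergence-free, vanishes for $t\le\frac12$, and is smooth for $t>\frac12$. The integral defining $\psi_n$ is bounded by $h_{n+1}$, so $|\nabla\psi_n|\le C$. Hence, for $1\le r<2$,
$$\|v\|^r_{L^r_tL^\infty}\le C\sum_nh_n^rh_{n+2}^{2-2r}<\infty .$$

**Two solutions.** Put $c_n(x)=\cos(\pi x\cdot e_{n+1}/h_{n+1})$. Call $x$ *good* if $|x|<1$, all $c_n(x)\neq0$, and $|c_n(x)|\ge2n^{-2}$ for all large $n$. By the Borel–Cantelli lemma, almost every point of the unit ball is good.

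For good $x$, define signs by $\epsilon_1=1$ and $\epsilon_{n+1}=\epsilon_n\operatorname{sign}c_n(x)$, and put
$$\Gamma_t(x)=\sum_n\frac{h_n}2\epsilon_n(x)\,e_n\int_0^t\vartheta_n .$$
For other $x$, put $\Gamma=0$. Given $X_0$ independent of $W$, let $x=X_0+W_{1/2}$ and $Y^\pm_t=X_0+W_t\pm\Gamma_t(x)$. These processes are adapted, because $\Gamma_t=0$ for $t\le\frac12$.

Almost surely, either $x$ is good or $|x|>1$. Also almost surely, $\sup_{[1/2,t_n]}|W-W_{1/2}|\le nh_{n+2}$ for all large $n$.

If $|x|>1$, the drift vanishes along $Y^\pm$ until some time after $\frac12$. Suppose $x$ is good, $n$ is large and $t\in I_n$. Then $|Y_t^\pm|<1-1/n$ and
$$Y^\pm_t\cdot e_{n+1}=x\cdot e_{n+1}\pm\tfrac12\epsilon_{n+1}h_{n+1}+O(nh_{n+2}).$$
Therefore
$$\sin\frac{\pi Y^\pm_t\cdot e_{n+1}}{h_{n+1}}=\pm\epsilon_{n+1}c_n(x)+o(n^{-2}),$$
and so $v(t,Y^\pm_t)=\pm\frac{h_n}2\vartheta_n(t)\epsilon_ne_n=\pm\dot\Gamma_t(x)$.

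Thus $Y^\pm$ satisfies (1) up to a stopping time $\tau^\pm>\frac12$, namely the infimum of the times at which (1) fails, capped at $1$. After $\tau^\pm$ the drift is Lipschitz, and we continue by the unique pathwise solution. This gives strong solutions $X^\pm$.

The event that $X^\pm_{1/2}$ is good has positive probability. On it,
$$2h_n^{-1}\epsilon_n(X^\pm_{1/2})\,e_n\cdot(X^\pm_{t_n}-X^\pm_{t_{n+1}})\to\pm1\quad\text{almost surely}.$$
Hence the two laws differ. ∎

## 6. Two complements

**The first moment in Theorem 1 is optimal.** *Let $v\in C_tL^d$. Two weak solutions with the same initial law and $E\int_0^1|v(t,X_t)|^{1+\epsilon}dt<\infty$, for some $\epsilon>0$, have the same one-time marginals.*

*Proof.* By Theorem 3 with $p=d+1$, their densities $\rho_1,\rho_2$ lie in $L^1\cap L^{1+1/d}$ in space-time. Write $|v|\rho_i=(|v|^{1+\epsilon}\rho_i)^{1/(1+\epsilon)}\rho_i^{\epsilon/(1+\epsilon)}$. Hölder's inequality then gives $v\rho_i\in L^k_{t,x}$ for some $k\in(1,d)$.

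The difference $u=\rho_1-\rho_2$ satisfies $u(t)=-\int_0^t\operatorname{div}P_{t-s}(vu)(s)\,ds$. In $L^k((0,\tau)\times\mathbb R^d)$, the heat kernel bound and parabolic maximal regularity give $\|u\|\le C\sqrt\tau\|vu\|$ and $\|\nabla u\|\le C\|vu\|$.

Since $\{v(t)\}$ is compact in $L^d$, we can split $v=v'+v''$ with $v'$ bounded and $\|v''\|_*$ arbitrarily small. By Sobolev's inequality,
$$\|vu\|\le C\big(\sqrt\tau\|v'\|_\infty+\|v''\|_*\big)\|vu\|.$$
So $u=0$ on $(0,\tau)$ for small $\tau$. Iterate, and use the weak continuity of the marginals. ∎

**"Almost every" in Theorem 2(a) cannot be replaced by "every" when $d/p+2/r>1$.** The following is a divergence-free variant of the one-point examples in [GG]. Let $U\in C_c^\infty$ be divergence-free and equal to $\pm e$ near $\pm e$, for a unit vector $e$. Put $v(t,y)=\beta t^{\beta-1}U(t^{-\beta}y)$. For $\beta<\frac12$ close to $\frac12$, this field lies in $L^r_tL^p$. Since $t^{-\beta}W_t\to0$, both processes $W_t\pm t^\beta e$ solve (1) from the origin up to a positive stopping time. They extend to solutions with different laws.

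## References

[BCD] E. Bruè, M. Colombo, C. De Lellis, *Positive solutions of transport equations and classical nonuniqueness of characteristic curves*, Arch. Ration. Mech. Anal. 240 (2021).

[BG] O. Butkovsky, S. Gallay, *Weak existence for SDEs with singular drifts and fractional Brownian or Lévy noises beyond the subcritical regime*, preprint (2023).

[CL] A. Cheskidov, X. Liu, *Inverse energy cascade and non-uniqueness for the advection-diffusion equation*, arXiv:2610.01779.

[GG] L. Galeati, M. Gerencsér, *Solution theory of fractional SDEs in complete subcritical regimes*, arXiv:2207.03475.

[GP] L. Gräfner, N. Perkowski, *Weak well-posedness of energy solutions to singular SDEs with supercritical distributional drift*, arXiv:2407.09046.

[HR] E. Hess-Childs, K. Rowan, *Sharp pathwise nonuniqueness for additive SDEs*, arXiv:2604.23883.

[HZ] Z. Hao, X. Zhang, *SDEs with supercritical distributional drifts*, arXiv:2312.11145.

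[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Kr] N. V. Krylov, *On time inhomogeneous stochastic Itô equations with drift in $L_{d+1}$*, Ukrainian Math. J. 72 (2021); see also arXiv:2011.04589.

[KR] N. V. Krylov, M. Röckner, *Strong solutions of stochastic equations with singular time dependent drift*, Probab. Theory Related Fields 131 (2005).

[L] H. Lü, *Non-uniqueness for nonlinear Fokker–Planck equations and their associated distribution-dependent SDEs*, arXiv:2606.31500.

[LR] H. Lü, M. Röckner, *Sharp non-uniqueness in law for stochastic differential equations on the whole space*, arXiv:2510.08248.

[LZ] D. Luo, G. Zhao, *Strong solvability and its failure for critical SDEs*, arXiv:2610.41128.

[MoS] S. Modena, G. Sattig, *Convex integration solutions to the transport equation with full dimensional concentration*, arXiv:1902.08521.

[MS] T. Moerschell, M. Sorella, *Non-uniqueness of parabolic solutions for advection-diffusion equation*, arXiv:2410.03308.

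[RZ1] M. Röckner, G. Zhao, *SDEs with critical time dependent drifts: weak solutions*, arXiv:2012.04161.

[RZ2] M. Röckner, G. Zhao, *SDEs with critical time dependent drifts: strong solutions*, Probab. Theory Related Fields (2025).

[RZZ] M. Röckner, D. Zhang, G. Zhao, *McKean–Vlasov equations and nonlinear Fokker–Planck equations with critical singular Lorentz kernels*, arXiv:2505.13802.

[SS] G. Sattig, L. Székelyhidi Jr., *The Baire category method for intermittent convex integration*, Acta Math. Hungar. (2023).

[XXZZ] P. Xia, L. Xie, X. Zhang, G. Zhao, *$L^q(L^p)$-theory of stochastic differential equations*, Stochastic Process. Appl. 130 (2020).
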